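# The six operations exist exactly for morphisms locally of finite expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamacher extended the six operations on torsion étale sheaves to separated morphisms of finite expansion between qcqs schemes. We determine the exact range of the formalism. For torsion étale sheaves, and also for motivic spectra, a morphism of arbitrary schemes admits an exceptional direct image compatible with base change if and only if it is locally of finite expansion. For Noetherian or countably generated schemes over a Noetherian base, the étale obstruction persists even if one drops the base change formula and enlarges the sheaf categories.

## 1. Introduction

An $R$-algebra is *of finite expansion* if it is integral over a finitely generated $R$-subalgebra. A morphism $X\to Y$ is *locally of finite expansion* if this holds on affine charts covering $X$, equivalently on all affine charts. It is *of finite expansion* if it is also quasi-compact. Both classes are stable under composition and base change [Ha, §1.1].

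### Previous results

Deligne constructed $f_!$ on torsion étale sheaves for compactifiable morphisms of finite type [SGA4, XVII]. Hamacher [Ha] constructed $f_!$, and $f^!$ on bounded below complexes, for separated morphisms of finite expansion between qcqs schemes.

Scholze [Sch, Appendix to Lecture VII] made this an unbounded, ∞-categorical six-functor formalism. The same class of morphisms is used in the recent work [GHILZ]. Heyer and Mann [HM] give a general procedure for enlarging such a class by descent.

For motivic spectra, Ayoub, Cisinski–Déglise and Hoyois constructed $f_!$ for separated morphisms of finite type; see [Ho, Appendix C]. Recent extensions treat finitely presented morphisms with pro-étale coefficients [RTW], and certain maps between pro-systems with smooth transition maps [Ch].

Scholze remarks that some finiteness condition is needed, since $\mathbb A^\infty$ has no compactification. That observation limits one construction. I know of no earlier result determining which morphisms can be reached by any construction.

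### Results

Fix a qcqs scheme $S$. Section 2 defines *sheaf theories* $D$ over $S$. They include:

* the unbounded derived categories $D(X_{\text{ét}},\mathscr A_X)$, where $\mathscr A$ is a torsion sheaf of commutative rings on $S$;
* the categories $\mathrm{SH}(X)$ of motivic spectra, and modules over any commutative algebra in $\mathrm{SH}(S)$.

**Theorem A (existence).** *Every sheaf theory extends to a six-functor formalism on all $S$-schemes, with $f_!$ and $f^!$ defined for every morphism locally of finite expansion. If $f=pj$ in the category of qcqs schemes, with $j$ an open immersion and $p$ separated and universally closed, then $f_!=p_*j_\sharp$, where $j_\sharp$ is left adjoint to $j^*$.*

Call a class of morphisms of $S$-schemes, or of qcqs $S$-schemes, *admissible* if it contains the immersions and is stable under composition and base change. Deligne's class and Hamacher's class are admissible.

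Section 2 also defines a nondegeneracy condition (R). It holds for étale sheaves if all stalks of $\mathscr A$ are nonzero, and it holds for $\mathrm{SH}$.

**Theorem B (classification).** *Let $D$ be a sheaf theory satisfying (R). For any morphism $f\colon X\to Y$ of $S$-schemes, the following are equivalent.*

*(a) The morphism $f$ is locally of finite expansion.*

*(b) It lies in an admissible class $E$ for which there are additive functors $g_!$, $g\in E$, with $\mathrm{id}_!\cong\mathrm{id}$ and with an isomorphism $h^*g_!\cong g'_!h'^*$ for each cartesian square.*

*(c) For all affine $Y$-schemes $Y'$ there are additive functors $H_{Y'}\colon D(X_{Y'})\to D(Y')$ that commute with pullback in $Y'$ up to isomorphism and satisfy $H_{Y'}(\sigma_!1)\cong1$ for every section $\sigma\colon Y'\to X_{Y'}$.*

Condition (b) asks for no coherence, projection formula or adjoint. It does not even ask for agreement with the usual $g_!$ in known cases.

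Part (1) of Hamacher's main theorem asserts compatibility with composition only. One might hope to extend that part further, perhaps by letting $f_!$ take values in pro-étale sheaves or pro-objects. The next theorem rules this out in the usual cases.

**Theorem C (no enlargement).** *Let $\Lambda\neq0$ be a ring and $E$ an admissible class. Suppose we are given:*

* *additive categories $\widetilde D(X)$ and additive functors $\tilde g_!$, $g\in E$, forming a covariant pseudofunctor;*
* *faithful additive functors $\iota\colon D^b(X_{\text{ét}},\Lambda)\to\widetilde D(X)$;*
* *natural isomorphisms $\iota g_!\cong\tilde g_!\iota$ for immersions $g$, compatible with composition.*

*Let $f\colon X\to Y$ lie in $E$. Suppose that $X$ is covered by affine charts $\operatorname{Spec}A\to\operatorname{Spec}R$ of $f$ with $R$ Noetherian, each satisfying one of the following:*

*(i) $A$ is integral over a countably generated $R$-subalgebra;*

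*(ii) $\operatorname{Spec}A$ is a Noetherian topological space.*

*Then $f$ is locally of finite expansion.*

For example, $E$ cannot contain $\operatorname{Spec}\mathbb Q\to\operatorname{Spec}\mathbb Z$. Nor can it contain the structure map of $\mathbb A^\infty_k$, $\operatorname{Spec}k(t)$ or $\operatorname{Spec}k[[t]]$ over a field $k$.

**What is new.** Theorem A removes the separatedness, qcqs and torsion hypotheses from Hamacher's theorem, the last by allowing motivic coefficients. Its proof uses established methods, and its étale case also follows by combining [Sch] with [HM]. The main new results are Theorems B and C. They turn Hamacher's sufficient condition into a characterisation and show that the class in Theorem A is the largest possible.

Their proofs use base change to non-Noetherian schemes, so they do not address formalisms defined only on Noetherian schemes. I do not know whether the hypotheses on the charts in Theorem C can be removed. Theorem B has no such hypotheses.

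**Conventions.** We use universes to handle size. If $Z=\varprojlim W_\lambda$ is a cofiltered limit of affine $Y$-schemes and $\mathscr F$ is an étale sheaf on $Y$, then by [SGA4, VII, §5]
$$\Gamma(Z,\mathscr F|_Z)=\varinjlim\Gamma(W_\lambda,\mathscr F|_{W_\lambda}).\tag{1}$$

## 2. Existence

### 2.1 Sheaf theories

Let $\mathcal C$ be the category of qcqs $S$-schemes. A *sheaf theory* is a Zariski sheaf
$$D\colon\mathcal C^{\rm op}\to\mathrm{CAlg}(\mathrm{Pr}^L_{\rm st})$$
with the following properties.

* **(D1)** For a quasi-compact open immersion $j$, the functor $j^*$ has a left adjoint $j_\sharp$ satisfying base change and the projection formula.
* **(D2)** For $p$ proper and finitely presented, $p_*$ preserves colimits and satisfies base change and the projection formula.
* **(D3)** For a finitely presented closed immersion $i$ with open complement $j$, the pair $(i^*,j^*)$ is conservative.
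* **(D4)** If $X=\varprojlim X_\lambda$ is a cofiltered limit with finite transition maps, then $D(X)=\varinjlim D(X_\lambda)$ in $\mathrm{Pr}^L$.

We extend $D$ to all $S$-schemes by Zariski descent.

For étale sheaves, (D1)–(D3) are classical. They hold for unbounded complexes because proper direct images have finite cohomological dimension on torsion sheaves; see [SGA4, XVII] and [Sch].

To check (D4), let $u_\lambda\colon X\to X_\lambda$ be the projections. The colimit in $\mathrm{Pr}^L$ is the limit along direct images. It is related to $D(X)$ by the adjoint functors
$$(F_\lambda)\mapsto\varinjlim u_\lambda^*F_\lambda,\qquad F\mapsto(u_{\lambda*}F).$$
Direct images along integral morphisms are exact [St, 04C2], so both functors commute with taking cohomology sheaves. It therefore suffices to check the unit and counit on sheaves. There they are isomorphisms, because the étale topos of $X$ is the limit of those of the $X_\lambda$ [SGA4, VI, §8 and VII, §5].

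For $\mathrm{SH}$, all these properties are in [Ho, Appendix C]. They pass to modules over a commutative algebra in $\mathrm{SH}(S)$. Indeed, the adjunctions in (D1) and (D2) are $\mathrm{SH}(S)$-linear and preserve colimits, and the forgetful functor is conservative and commutes with pullback.

**Condition (R).** The scheme $S$ is covered by opens $S'$ with the following property. To each isomorphism class of objects $F\in D(X)$, for $X$ an affine scheme over $S'$, one can attach an abelian étale sheaf $\rho(F)$ on $X$ such that

* $\rho(g^*F)\cong g^*\rho(F)$ and $\rho(0)=0$;
* $\rho(1)$ has a global section that is nonzero in every stalk.

For étale sheaves with all stalks of $\mathscr A$ nonzero, take $\rho=\mathcal H^0$.

For $\mathrm{SH}$, cover $S$ by $S[1/2]$ and $S[1/3]$. On any scheme where the prime $\ell$ is invertible, the natural functor $D(X_{\text{ét}},\mathbb Z/\ell)\to\mathrm{DA}_{\text{ét}}(X,\mathbb Z/\ell)$ is an equivalence [Ba, Corollary 3.2]. This gives a realisation $r\colon\mathrm{SH}(X)\to D(X_{\text{ét}},\mathbb Z/\ell)$ that preserves units and commutes with pullback. Take $\rho=\mathcal H^0r$. The same choice works for modules over an algebra whose realisation has nonzero stalks.

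### 2.2 Proof of Theorem A

The following lemma is standard; the argument is the one in [Ga].

**Lemma 2.1.** *Let $(\mathcal D_\lambda,u_{\mu\lambda}^*)$ be a diagram in $\mathrm{Pr}^L$, indexed by a directed set with least element $0$. Suppose that the right adjoints $u_{\mu\lambda*}$ preserve colimits. Let $u_\lambda^*\colon\mathcal D_\lambda\to\mathcal D$ be the colimit. Then $u_{0*}$ preserves colimits, the objects $u_\lambda^*F$ generate $\mathcal D$ under colimits, and*
$$u_{0*}u_\lambda^*F=\varinjlim_{\mu\ge\lambda}u_{\mu0*}u_{\mu\lambda}^*F.$$

*Proof.* The category $\mathcal D$ is the limit along the right adjoints, with projections $u_{\lambda*}$ [Lu, §5.5.3]. These projections preserve colimits and are jointly conservative. This gives the first two assertions.

Put $F_\mu=u_{\mu\lambda}^*F$. The objects $G_\nu=\varinjlim_{\mu\ge\lambda,\nu}u_{\mu\nu*}F_\mu$ are compatible under direct image, so they define $G\in\mathcal D$. For $H=(H_\nu)\in\mathcal D$, cofinality of the diagonal gives
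$$\operatorname{Map}(G,H)=\varprojlim_{\mu\ge\nu\ge\lambda}\operatorname{Map}(u_{\mu\nu*}F_\mu,H_\nu)=\varprojlim_\mu\operatorname{Map}(F_\mu,H_\mu)=\operatorname{Map}(F,H_\lambda).$$
Thus $G=u_\lambda^*F$. ∎

**Step 1: universally closed morphisms.** Let $p\colon X\to Y$ in $\mathcal C$ be separated and universally closed. We use three approximation results.

* By Temkin's decomposition, $p$ is an integral morphism followed by a proper one [Ha, Proposition 1.8].
* A proper $Y$-scheme is a closed subscheme of a finitely presented proper one [St, 09ZQ].
* An integral morphism with qcqs target is a cofiltered limit of finite, finitely presented morphisms [St, 09YZ].

Hence $X=\varprojlim X_\lambda$ with finite transition maps, where each $X_\lambda\to Y$ is proper and finitely presented. Adjoin $X_0=Y$ to this system.

By (D2) and (D4), Lemma 2.1 applies to this system and to all its base changes. So $p_*$ preserves colimits, and base change and the projection formula can be checked on the objects $u_\lambda^*F$. On these objects, the comparison maps are the colimits of those for $X_\mu\to Y$. They are therefore isomorphisms by (D2).

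**Step 2: the qcqs separated case.** Let $j\colon U\to Y$ be a quasi-compact open immersion. Let $p'$ and $j'$ be the base changes of $p$ and $j$ along each other. Choose a finitely presented closed immersion $i$ complementary to $j$.

By base change, the canonical map $j_\sharp p'_*\to p_*j'_\sharp$ becomes an isomorphism after $j^*$, and both sides vanish after $i^*$. By (D3), it is an isomorphism.

Let $\mathcal I$ be the class of open immersions in $\mathcal C$, and $\mathcal P$ the class of separated universally closed morphisms. Each is stable under composition, base change and diagonals. The composites $pj$ are exactly the separated morphisms of finite expansion [Ha, Corollary 1.9 and Theorem 1.17].

For such a pair of classes, the Liu–Zheng–Mann theorem produces a formalism with $f_!=p_*j_\sharp$, provided that $j_\sharp$ and $p_*$ satisfy base change and the projection formula, and that the maps $j_\sharp p'_*\to p_*j'_\sharp$ are isomorphisms. See [HM, §3.3] or [CLL, Theorem B]. We have checked these conditions. The functors $f_!$ preserve colimits, so they have right adjoints $f^!$.

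**Step 3: arbitrary schemes.** Give $\mathcal C$ the Zariski topology. We use the following results of Heyer and Mann, which apply to a presentable six-functor formalism that is a sheaf on a subcanonical site.

* The formalism extends to $\mathrm{Shv}(\mathcal C)$, with a class $E'$ of exceptional maps containing the original class. A map lies in $E'$ if all its pullbacks to objects of $\mathcal C$ do. It also lies in $E'$ if its restrictions to a universal $!$-cover of its source do [HM, Theorem 3.4.11].
* A *suave cover*, meaning a family of suave maps with jointly conservative pullbacks, is a universal $!$-cover [HM, Lemma 4.7.1].
* Suaveness of a map in $E'$ can be checked after pullback to objects of $\mathcal C$, or on a suave cover of its source [HM, §4.5].

The maps in $\mathcal I$ are suave by construction. Therefore every quasi-compact open immersion of $S$-schemes lies in $E'$ and is suave.

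Let $W$ be any open subscheme of some $X\in\mathcal C$. The affine opens of $W$ are quasi-compact over $W$, so they form a suave cover. Hence $W\to X$ lies in $E'$ and is suave. By locality on the target, the same holds for every open immersion. Thus every Zariski cover of a scheme is a universal $!$-cover.

Finally, let $f\colon X\to Y$ be locally of finite expansion. To show that $f\in E'$, we may assume that $Y$ is qcqs, and then that $X$ is affine. Now $f$ is separated and of finite expansion, so Step 2 applies. Restricting the formalism to schemes proves Theorem A. ∎

## 3. The classification

We turn a failure of finite expansion into a subset of the spectrum of a product of valuation rings that is an intersection of opens but is not open. The use of such products as test objects comes from work on the v- and arc-topologies [BS, BM].

**Definition 3.1.** A *test family* for $R\to A$ consists of ring maps $\phi_i\colon A\to K_i$ to fields, together with valuation rings $V_i$ of $K_i$, for $i\in I$, such that:

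* **(T1)** for every $i$, we have $\phi_i(R)\subset V_i$ and $\phi_i(A)\not\subset V_i$;
* **(T2)** for every finite $\Sigma\subset A$, there is an $i$ with $\phi_i(\Sigma)\subset V_i$.

**Lemma 3.2.** *Suppose that $A$ is not of finite expansion over $R$. For each finite $\Sigma\subset A$, there are a map $\phi\colon A\to K$ to a field and a valuation ring $V$ of $K$ containing $\phi(R[\Sigma])$ but not $\phi(A)$. If $R$ is Noetherian, $V$ can be chosen of rank one. In particular, a test family exists.*

*Proof.* Choose $a\in A$ that is not integral over $R[\Sigma]$. Let $B\subset A[1/a]$ be the subring generated by the image of $R[\Sigma]$ and by $1/a$. Then $1/a$ is not a unit of $B$: otherwise, clearing denominators would give a monic equation for $a$.

Choose a prime $\mathfrak m$ of $B$ containing $1/a$, and a minimal prime $\mathfrak p\subset\mathfrak m$. Since $B\to A[1/a]$ is injective, some prime $\mathfrak q$ of $A[1/a]$ lies over $\mathfrak p$. Let $K=\kappa(\mathfrak q)$, and let $V$ be a valuation ring of $K$ dominating $(B/\mathfrak p)_{\mathfrak m}$. Then $\phi(a)\notin V$.

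If $R$ is Noetherian, then $(B/\mathfrak p)_{\mathfrak m}$ is a Noetherian local domain and is not a field. So it is dominated by a discrete valuation ring of its fraction field [St, 00PH]. Extend that valuation to a real-valued valuation of $K$. ∎

**Construction 3.3.** Given a test family, put
$$P=\prod_iV_i,\qquad Q=P[\phi(A)]\subset\prod_iK_i,\qquad Y'=\operatorname{Spec}P,\qquad Z=\operatorname{Spec}Q,$$
where $\phi=(\phi_i)$. Write $j\colon Z\to Y'$ for the natural map. Each $Y_i=\operatorname{Spec}V_i$ is open and closed in $Y'$. Let $\eta_i$ be its generic point and $s_i$ its closed point.

For $a\in A$, define $e_a,d_a\in P$ by
$$((e_a)_i,(d_a)_i)=\begin{cases}(1,\,1)&\text{if }\phi_i(a)\in V_i,\\(0,\,\phi_i(a)^{-1})&\text{otherwise.}\end{cases}$$
For finite $\Sigma\subset A$, let $e_\Sigma$ and $d_\Sigma$ be the products over $a\in\Sigma$.

**Lemma 3.4.**

1. *$Z$ is a closed subscheme of $\operatorname{Spec}(A\otimes_RP)$.*
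2. *$Z=\varprojlim_\Sigma\operatorname{Spec}P[1/d_\Sigma]$. In particular, $Z\times_{Y'}Z=Z$.*
3. *For every $i$, we have $\eta_i\in Z$ and $s_i\notin Z$.*
4. *For every $\Sigma$, there is an $i$ such that $e_\Sigma=d_\Sigma=1$ on $Y_i$.*

*Proof.* The map $A\otimes_RP\to Q$ is surjective, which gives the first assertion. We have
$$d_a^{-1}=e_a+(1-e_a)\phi(a)\in Q,\qquad d_a\phi(a)\in P.$$
Hence $Q$ is the localisation of $P$ at all the $d_a$, which gives the second. Every $(d_a)_i$ is nonzero, and by (T1) for each $i$ one of them is a nonunit. This gives the third. The fourth is (T2). ∎

We will use the following observation twice. The set of points where a section of an abelian étale sheaf vanishes is open. Therefore
$$\text{a section over }Y_i\text{ that vanishes at }s_i\text{ also vanishes at }\eta_i.\tag{2}$$

**Proof of Theorem B.** By Theorem A, (a) implies (b) and (c).

Suppose that (a) fails. Choose an affine chart $\operatorname{Spec}A\to\operatorname{Spec}R$ of $f$ that is not of finite expansion and lies over one of the opens in (R). Apply Lemma 3.2 and Construction 3.3. By Lemma 3.4, $j$ factors as
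$$Z\xrightarrow{\ z\ }X_{Y'}\longrightarrow Y'$$
with $z$ an immersion.

We claim that either (b) or (c) gives an object $F\in D(Y')$ with
$$j^*F\cong1,\qquad s_i^*F=0\quad\text{for all }i.\tag{3}$$

Under (b), we have $j\in E$. Take $F=j_!1$. The base change of $j$ along itself is the identity, and its fibre over $s_i$ is empty. This gives (3).

Under (c), take $F=H_{Y'}(z_!1)$. Since $Z\times_{Y'}Z=Z$, the base change of $z$ along $j$ is a section $\sigma$ of $X_Z\to Z$. So $j^*F\cong H_Z(\sigma_!1)\cong1$. Similarly, $s_i^*F\cong H_{s_i}(0)=0$.

Now let $\mathscr F=\rho(F)$. By (3), its stalks at the $s_i$ vanish, while $\mathscr F|_Z$ has a nowhere vanishing section $\tau$. By (1), $\tau$ extends to some $\operatorname{Spec}P[1/d_\Sigma]$. By Lemma 3.4(4), this open set contains some $Y_i$. By (2), $\tau$ vanishes at $\eta_i$. Since $\eta_i\in Z$, this is a contradiction. ∎

## 4. Controlled test families

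For Theorem C we need $Z$ to be the union of an open subset and a closed subset of $Y'$.

**Definition 4.1.** A test family is *controlled* if there are nonzero elements $\pi_i\in V_i$ with the following property. For each $a\in A$, there are $N\ge0$ and $b\in A$ such that
$$\pi_i^N\phi_i(a)\in V_i\quad\text{and}\quad\pi_i^{-1}\in\phi_i(b)V_i\qquad\text{whenever }\phi_i(a)\notin V_i.$$

**Proposition 4.2.** *Let $R$ be Noetherian, and let $A$ satisfy (i) or (ii) of Theorem C. If $A$ is not of finite expansion over $R$, then it has a controlled test family.*

*Proof.* Call an infinite family satisfying (T1) *sparse* if all $V_i$ have rank one and each $a\in A$ satisfies $\phi_i(a)\in V_i$ for all but finitely many $i$. A sparse family satisfies (T2). It is also controlled: choose any nonzero nonunits $\pi_i\in V_i$, and for a given $a$ take $N$ large and $b=a^N$.

Suppose that (i) holds, with $A$ integral over $R[a_1,a_2,\dots]$. Apply Lemma 3.2 to each set $\{a_1,\dots,a_n\}$, choosing valuation rings of rank one. Each $a\in A$ is integral over some $R[a_1,\dots,a_n]$, so this family is sparse.

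Now suppose that (ii) holds. We first reduce to a domain. If $J_1,\dots,J_r$ are ideals whose intersection consists of nilpotents, and each $A/J_m$ is of finite expansion, then so is $A$. Indeed, there is a finite $\Sigma$ such that every $A/J_m$ is integral over $R[\Sigma]$. For $a\in A$, multiply its $r$ monic equations and raise the product to a power.

Choose a radical ideal $J$ maximal among those for which $A/J$ is not of finite expansion. By the preceding remark, $J$ exists and is prime, and every proper quotient of $A/J$ is of finite expansion.

A controlled family for $A/J$ gives one for $A$. We may also replace $R$ by any finitely generated $R$-subalgebra of $A$. So we may assume that $R\subset A$ are domains, with fraction fields $k\subset K$, and that $A/\pi A$ is of finite expansion for all $\pi\ne0$. There are three cases.

*Case 1: $A[1/\pi]$ is of finite expansion for some $\pi\ne0$.* Enlarge $R$ so that $\pi\in R$, the ring $A[1/\pi]$ is integral over $R[1/\pi]$, and $A/\pi A$ is integral over $R$. Take any test family, and put $\pi_i=\phi_i(\pi)\in V_i$.

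If $\pi_i$ were zero, $\phi_i(A)$ would be integral over $\phi_i(R)$, contrary to (T1). So $\pi_i\neq0$.

Let $a\in A$. For large $N$, the element $\pi^Na$ is integral over $R$, so $\pi_i^N\phi_i(a)\in V_i$ for all $i$. There is also a nonconstant monic polynomial $h$ over $R$ with $h(a)=\pi b$ for some $b\in A$. If $\phi_i(a)\notin V_i$, then $\phi_i(h(a))\notin V_i$, since $V_i$ is integrally closed. Hence
$$\pi_i^{-1}=\phi_i(b)\,\phi_i(h(a))^{-1}\in\phi_i(b)V_i.$$
The family is therefore controlled.

*Case 2: $K/k$ has infinite transcendence degree.* Choose a transcendence basis $\mathcal B\subset A$. For each $x\in\mathcal B$, extend the valuation $-\deg_x$ from $k(\mathcal B)$ to $K$. Its valuation ring $V_x$ has rank one, contains $R$, and does not contain $x$.

The minimal polynomial over $k(\mathcal B)$ of any $a\in A$ involves only finitely many elements of $\mathcal B$. For all other $x$, we have $a\in V_x$. So this family is sparse.

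*Case 3: neither case applies.* Adjoin a finite transcendence basis to $R$, so that $K/k$ is algebraic. By the Mori–Nagata theorem [Na, (33.10)], the integral closure $R'$ of $R$ in $k$ is a Krull domain. Thus $R'=\bigcap_w\mathcal O_w$ for a family of discrete valuations $w$ of $k$, and each element of $k$ lies in all but finitely many $\mathcal O_w$.

Call $w$ *bad* if some element of $A$ is not integral over $\mathcal O_w$. Suppose that only finitely many $w$ are bad. Choose $0\neq\pi\in R$ with $w(\pi)>0$ for all of them. For $a\in A$ and large $N$, the minimal polynomial of $\pi^Na$ then has coefficients in every $\mathcal O_w$, hence in $R'$. So $A[1/\pi]$ is integral over $R[1/\pi]$. This is Case 1, which we have excluded.

Thus infinitely many $w$ are bad. For each one, choose a valuation ring $V_w$ of $K$ that lies over $\mathcal O_w$ and does not contain $A$. It has rank one because $K/k$ is algebraic. Each $a\in A$ is integral over all but finitely many $\mathcal O_w$, so this family is sparse. ∎

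**Lemma 4.3.** *For a controlled family, put $\pi=(\pi_i)\in P$ and*
$$U=\operatorname{Spec}P[1/\pi],\qquad T=\operatorname{Spec}P/(1-e_a:a\in A).$$
*Then $U$ is an open subscheme and $T$ is a closed subscheme of both $Y'$ and $Z$. Moreover, $Z=U\cup T$.*

*Proof.* The first condition in Definition 4.1 gives $Q\subset P[1/\pi]$. Hence $Q[1/\pi]=P[1/\pi]$, and $U$ is open in $Z$. Every $d_a$ equals $1$ on $T$, so $T$ is a closed subscheme of $Z$.

The second condition gives $1-e_a\in\pi Q$. At a point of $Z\setminus T$, some $1-e_a$ is invertible. So $\pi$ is invertible there, and the point lies in $U$. ∎

## 5. An obstruction that survives enlargement

Let $M$ be a scheme with an open subscheme $U$ and a closed subscheme $T$, and put $G=U\cap T$. For a locally closed subset $L$, write $\Lambda_L$ for the constant sheaf on $L$ extended by zero. On $T$ and on $U$, respectively, we have exact sequences
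$$0\to\Lambda_G\to\Lambda_T\to\Lambda_{T\setminus G}\to0,\qquad 0\to\Lambda_{U\setminus G}\to\Lambda_U\to\Lambda_G\to0.$$
Their boundary maps are
$$\alpha\colon\Lambda_{T\setminus G}[-1]\to\Lambda_G,\qquad\beta\colon\Lambda_G\to\Lambda_{U\setminus G}[1].$$
Extend both by zero to $M$, and set $c_M=\beta\alpha$.

**Lemma 5.1.** *We have $c_M=0$ if and only if there is an extension of sheaves on $M$,*
$$0\to\Lambda_U\to\mathscr F\to\Lambda_{T\setminus G}\to0,$$
*with a map $\mathscr F\to\Lambda_T$ inducing the natural map $\Lambda_U\to\Lambda_G$ and the identity of $\Lambda_{T\setminus G}$. In particular, $c_M=0$ if $M=U\cup T$.*

*Proof.* The composite $\beta\alpha$ vanishes exactly when $\alpha$ lifts along $\Lambda_U\to\Lambda_G$. Such a lift is a class in $\operatorname{Ext}^1(\Lambda_{T\setminus G},\Lambda_U)$ whose pushout is the class of $\Lambda_T$. This is the stated condition. If $M=U\cup T$, take $\mathscr F=\Lambda_M$. ∎

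**Lemma 5.2.** *In the situation of Lemma 4.3, $c_Z=0$ and $c_{Y'}\ne0$.*

*Proof.* The first assertion follows from $Z=U\cup T$.

Suppose that $c_{Y'}=0$, and take $\mathscr F$ on $Y'$ as in Lemma 5.1. The maps $\Lambda_U\to\mathscr F\to\Lambda_T$ identify both $\mathscr F|_U$ and $\mathscr F|_T$ with the constant sheaf $\Lambda$. These identifications agree on $G$. The stalks of $\mathscr F$ at the $s_i$ vanish, since $s_i\notin U\cup T$.

Put $W_\Sigma=\operatorname{Spec}P[1/e_\Sigma]$. Then
$$T=\varprojlim W_\Sigma,\qquad G=\varprojlim\,(U\cap W_\Sigma).$$
By (1), the section $1$ of $\mathscr F|_T$ extends to a section $\tau$ over some $W_\Sigma$. On $G$ it agrees with the section $1$ of $\mathscr F|_U$. Applying (1) again and enlarging $\Sigma$, we may assume that $\tau=1$ on $U\cap W_\Sigma$.

By Lemma 3.4(4), $W_\Sigma$ contains some $Y_i$. We have $\eta_i\in U$ because $\pi_i\ne0$. So $\tau$ is nonzero at $\eta_i$ and zero at $s_i$, contradicting (2). ∎

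**Proof of Theorem C.** Suppose that one of the given charts is not of finite expansion. Proposition 4.2 and Lemma 4.3 give $j\colon Z\to Y'$ and the affine schemes $U$, $T$ and $G$. The map $j$ is an immersion followed by a base change of $f$, so $j\in E$.

For $M\in\{Z,Y'\}$, name the immersions
$$g\colon G\to T,\quad h\colon G\to U,\quad t_M\colon T\to M,\quad u_M\colon U\to M.$$
Write the boundary maps as $\alpha\colon N\to g_!\Lambda$ on $T$ and $\beta\colon h_!\Lambda\to N'$ on $U$. Applying $\iota$ gives maps
$$\tilde\alpha\colon\iota N\to\tilde g_!\iota\Lambda,\qquad\tilde\beta\colon\tilde h_!\iota\Lambda\to\iota N',$$
which do not depend on $M$. Define $\tilde c_M$ to be the composite
$$\tilde t_{M!}\iota N\xrightarrow{\ \tilde\alpha\ }\tilde t_{M!}\tilde g_!\iota\Lambda\cong\tilde u_{M!}\tilde h_!\iota\Lambda\xrightarrow{\ \tilde\beta\ }\tilde u_{M!}\iota N'.$$
The middle isomorphism comes from $t_Mg=u_Mh$.

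The compatibility of $\iota$ with immersions and their compositions shows that $\tilde c_M$ is isomorphic, as an arrow, to $\iota(c_M)$. Since $t_{Y'}=jt_Z$ and $u_{Y'}=ju_Z$, the cocycle condition for the pseudofunctor shows that $\tilde c_{Y'}$ is isomorphic to $\tilde j_!(\tilde c_Z)$. Hence
$$\iota(c_{Y'})\cong\tilde j_!\,\iota(c_Z)=0.$$
As $\iota$ is faithful, $c_{Y'}=0$. This contradicts Lemma 5.2. ∎

The exceptional inverse image, taken alone, is subject to the same bound.

**Corollary 5.3.** *Let $E$ be admissible. Suppose that the usual pseudofunctor $g\mapsto g^!$ on the categories $D^+(X_{\text{ét}},\Lambda)$ extends from immersions to $E$, with additive functors. Then every $f\in E$ having charts as in Theorem C is locally of finite expansion.*

*Proof.* Let $\widetilde D(X)$ be the opposite of the category of additive functors $D^+(X_{\text{ét}},\Lambda)\to\mathrm{Ab}$. Put $\tilde g_!(H)=H\circ g^!$ and $\iota F=\operatorname{Hom}(F,-)$. By the Yoneda lemma, $\iota$ is faithful. For immersions, adjunction gives compatible isomorphisms $\iota g_!\cong\tilde g_!\iota$. Apply Theorem C. ∎

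**Example 5.4.** The obstruction is already visible with constructible sheaves in dimension two. Let $k$ be algebraically closed, let $\Lambda=\mathbb Z/\ell$ with $\ell$ a prime invertible in $k$, and put
$$X=\operatorname{Spec}\bigl(k[t]+x\,k[t^{\pm1},x]\bigr).$$
Then $X$ is the union of the open subscheme $U=\{t\ne0\}=\mathbb G_m\times\mathbb A^1$ and the closed line $T=\operatorname{Spec}k[t]$. They meet in $G=\mathbb G_m$, and $c_X=0$ by Lemma 5.1.

On compactly supported cohomology, $\alpha$ and $\beta$ induce maps
$$H^0(\mathrm{pt},\Lambda)\to H^1_c(\mathbb G_m,\Lambda)\to H^2_c(\mathbb G_m^2,\Lambda).$$
Both are injective, since $H^0_c(T,\Lambda)=H^1_c(U,\Lambda)=0$. Their composite is therefore nonzero. So no additive functor on $D^b(X_{\text{ét}},\Lambda)$ restricts to the usual $R\Gamma_c$ on the varieties $U$ and $T$, compatibly on $G$.
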